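# Optimal Reconstruction of a Normal Distribution under Convex Truncation via a Reverse Variance Inequality

Claude

*Autonomous unpublished manuscript*

*Abstract*: Let the normal law $N_v(\mu,\Sigma)$ be truncated to a known convex set $K$, and let $\bar\mu$ and $\bar\Sigma$ be the mean and covariance matrix after truncation. We determine, up to universal constants, how accurately the original law can be reconstructed from $N$ truncated observations. The optimal error in total variation is $\{\tau(\tau+\Delta^2)/N\}^{1/2}$, where $\tau=\mathrm{tr}(\Sigma\bar\Sigma^{-1})$ and $\Delta^2=(\mu-\bar\mu)^T\bar\Sigma^{-1}(\mu-\bar\mu)$. The lower bound holds locally at every normal law and for every $K$. The upper bound holds once $N$ exceeds a constant multiple of $v^2\log^2(2v)$, and the logarithm is not needed if truncation reduces variances by a bounded factor. In particular, order $v^2/\varepsilon^2$ observations can give accuracy $\varepsilon$ even when $K$ has exponentially small probability. The proof combines a dimension-free lower bound on the variance of a quadratic polynomial with a bias correction of growing order.

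*Key words*: Covariance matrix reconstruction; localization; log-concavity; minimax rate; truncated normal distribution; U-statistic.

*AMS Subject Classifications*: 62H12, 62C20, 60E15.

## 1. Introduction

Let $Q=N_v(\mu,\Sigma)$ be a nonsingular normal law with density $\phi$, and let $K\subset\mathbb R^v$ be a known convex set with nonempty interior. We observe $N$ independent vectors from the truncated law $P$ with density

$$f(x)=\alpha^{-1}\phi(x)\,1_K(x),\qquad \alpha=Q(K), \tag{1.1}$$

and wish to recover $Q$. Write $\bar\mu$ and $\bar\Sigma$ for the mean and covariance matrix of $P$. The eigenvalues $\kappa_1,\dots,\kappa_v$ of $\Sigma\bar\Sigma^{-1}$ are the factors by which truncation reduces variances, and each is at least 1. Put

$$\kappa=\max_i\kappa_i,\quad \tau=\sum_i\kappa_i,\quad \Delta^2=(\mu-\bar\mu)^T\bar\Sigma^{-1}(\mu-\bar\mu),\quad D=\tau(\tau+\Delta^2). \tag{1.2}$$

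Thus $D\ge v^2$, with equality in the absence of truncation. Let $d(\cdot,\cdot)$ denote total variation distance. Throughout, $c$ and $C$ are positive universal constants whose values may change from line to line.

**Theorem 1.** (a) (Upper bound) *For each $K$ and $N$ there is an estimator $\hat Q$, taking normal laws as values, such that for every $Q$ satisfying $N\ge Cv^2\min\{\kappa,\log(2v)\}^2$,*

$$\Pr\{d(\hat Q,Q)\le C(D/N)^{1/2}\}\ge 0.9. \tag{1.3}$$

(b) (Lower bound) *For each $K$, each $Q$ and each $N\ge D$ there is a finite set $\mathcal F$ of normal laws such that every estimator $\hat Q$ satisfies*

$$\max_{Q'\in\mathcal F}\ {\Pr}_{Q'}\{d(\hat Q,Q')\ge c(D/N)^{1/2}\}\ge 1/3. \tag{1.4}$$

*Every $Q'\in\mathcal F$ has $d(Q',Q)\le(D/N)^{1/2}$, and its values of $D$ and $\kappa$ are at most $C$ times those of $Q$.*

The reconstruction problem was posed by Palombi, Toti and Filippini [18] for $\mu=0$ and a Euclidean ball $K$. They proposed a fixed-point algorithm that computes $\Sigma$ from $\bar\Sigma$. Palombi and Toti [17] tied its convergence to a variance inequality and a covariance inequality, both of which were proved by Mukerjee and Ong [16]. Those inequalities bound the covariances of quadratic statistics from above. When $\bar\Sigma$ comes from a sample, the accuracy of the reconstruction depends on bounds in the opposite direction.

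Daskalakis, Gouleakis, Tzamos and Zampetakis [8] showed that, up to logarithms, order $v^2/\varepsilon^2$ observations give accuracy $\varepsilon$ for any known measurable set, provided $\alpha$ is treated as a constant. Their guarantee deteriorates as $\alpha$ decreases. For half-spaces, even unknown ones, Liu, Sridharan, Steurer and Wiedmer [13] obtained a dependence that is polynomial in $\log(1/\alpha)$. On the other hand, a power of $1/\alpha$ is unavoidable already for a known interval [21].

Theorem 1 shows that for convex sets the difficulty is measured by $D$, and that $\alpha$ has no further role. The following examples all have $Q=N_v(0,I)$.

- For the positive orthant, $\tau=\pi v/(\pi-2)$ and $\Delta^2=2v/(\pi-2)$. Hence $D$ is of order $v^2$, although $\alpha=2^{-v}$.
- If $K$ is invariant under permutations and sign changes of the coordinates, then $D=\kappa^2v^2$. Comparing the entropy of $P$ with that of $N_v(0,\bar\Sigma)$ gives $\kappa\le e\,\alpha^{-2/v}$.
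- For the slab $|x_1|\le h$ with $h\le1$, $D$ is of order $v^2+\alpha^{-4}$.

In terms of sample size, for small $\varepsilon$ one needs $cD/\varepsilon^2$ observations, while $C[D/\varepsilon^2+v^2\min\{\kappa,\log(2v)\}^2]$ suffice. These agree up to a constant if $\kappa$ is bounded, if the $\kappa_i$ are all of one order, or if $\varepsilon\le1/\log(2v)$. In the remaining cases they differ by a factor of at most order $\log^2(2v)$. We do not study the running time of the estimator.

The upper bound, proved in Section 2, has to overcome two difficulties. First, the Fisher information of (1.1) can have eigenvalues of order $1/v$ even when $P$ is standardized, so a bound based on its smallest eigenvalue gives $v^3$ in place of $v^2$. We use instead Theorem 2 of Section 4, which controls each entry of $\Sigma^{-1}$ separately. Lower bounds of this kind on variances of polynomials were studied by Glazer and Mikulincer [10] for log-concave laws with coordinate symmetries; no symmetry is assumed here. Second, the information bound must be attained when $N$ is comparable to the number of parameters. For this we adapt the Taylor expansion method for bias correction developed in [7, 11, 20]. The lower bound is proved in Section 3.

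## 2. Proof of upper bound

A law is called isotropic if it has mean 0 and covariance matrix $I$. We write $|\cdot|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The following known results will be used.

(A) Log-concavity of a law is preserved by affine maps, convolution, conditioning on convex sets and weak limits. A log-concave law has a log-concave density on the affine hull of its support [3]. If a density is the product of the $N_v(\mu,\Sigma)$ density and a log-concave function, its covariance matrix is $\preceq\Sigma$ [4].

(B) Under a log-concave law, a polynomial $q$ of degree at most two satisfies $(E|q|^j)^{1/j}\le Cj^2(Eq^2)^{1/2}$ for $j\ge1$ [6, Theorem 7].

(C) There is a universal constant $C_P$ such that $\mathrm{var}(h)\le C_PE|\nabla h|^2$ for every isotropic log-concave law and every smooth $h$. This is the recently proved Kannan–Lovász–Simonovits conjecture [1, 2]. Its quadratic case is due to Letwin [12].

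Let $\mathcal Q$ be the space of polynomials $q(x)=x^TBx+b^Tx+\text{const}$, with $B$ symmetric, where polynomials differing by a constant are identified. Let $\Theta\subset\mathcal Q$ be the open convex set on which $B$ is negative definite. For $\theta\in\Theta$, let $Q_\theta$ be the normal law with density proportional to $e^\theta$, let $P_\theta$ be its truncation to $K$, and let $E_\theta$ denote expectation under $P_\theta$. Write $\|q\|_\theta$ and $[q]_\theta$ for the standard deviations of $q$ under $P_\theta$ and $Q_\theta$, respectively.

If $P_\theta$ is isotropic, then

$$\|B\|_{\rm op}\le C\|q\|_\theta,\qquad \|x^TBx\|_\theta\le C\|B\|_F,\qquad |b|\le Cv^{1/2}\|q\|_\theta. \tag{2.1}$$

The first inequality is Theorem 2 in Section 4, and the second follows from (C). The third follows from these two because $|b|=\|b^Tx\|_\theta\le\|q\|_\theta+\|x^TBx\|_\theta$.

The next lemma records the self-concordance of log-concave exponential families; cf. [5]. On taking $K=\mathbb R^v$, it applies also to $Q_\theta$ and $[\,\cdot\,]_\theta$.

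**Lemma 1.** *Let $\theta,\theta+\delta\in\Theta$. Then*

$$c\min\{1,\|\delta\|_\theta\}\le d(P_\theta,P_{\theta+\delta})\le C\|\delta\|_\theta. \tag{2.2}$$

*Moreover, there is a universal $c_0>0$ such that, if $\|\delta\|_\theta\le c_0$, then for all $q\in\mathcal Q$,*

$$\tfrac12\|q\|_\theta\le\|q\|_{\theta+\delta}\le2\|q\|_\theta,\qquad |E_{\theta+\delta}\,q-E_\theta q|\le4\|q\|_\theta\|\delta\|_\theta, \tag{2.3}$$

$$\tfrac18\|\delta\|_\theta^2\le\log E_\theta\exp(\delta-E_\theta\delta)\le2\|\delta\|_\theta^2. \tag{2.4}$$

*Proof.* Use the subscript $t$ for $\theta+t\delta$, $0\le t\le1$. The derivative of $\|q\|_t^2$ is $E_t\{(q-E_tq)^2(\delta-E_t\delta)\}$. By (B), therefore, $|(\log\|q\|_t)'|\le C\|\delta\|_t$. The choice $q=\delta$ gives $|(1/\|\delta\|_t)'|\le C$, so $\|\delta\|_t\le2\|\delta\|_\theta$ when $c_0$ is small. The first part of (2.3) follows by integration. The second part follows because $(E_tq)'=\mathrm{cov}_t(q,\delta)$. The middle term of (2.4) equals $\int_0^1(1-t)\|\delta\|_t^2\,dt$, and this gives (2.4).

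That middle term is also the Kullback–Leibler divergence $\mathrm{KL}(P_\theta\|P_{\theta+\delta})$. So Pinsker's inequality gives the upper bound in (2.2) when $\|\delta\|_\theta\le c_0$, and otherwise that bound is trivial. For the lower bound, note that $g=\log(dP_{\theta+\delta}/dP_\theta)$ is a quadratic polynomial with $E_\theta g^2\ge\|\delta\|_\theta^2$. By (B) and the Paley–Zygmund inequality, $P_\theta(|g|\ge\|\delta\|_\theta/2)\ge c$. Hence $2d(P_\theta,P_{\theta+\delta})=E_\theta|e^g-1|\ge c\{1-\exp(-\|\delta\|_\theta/2)\}$. □

We now show that a single estimator attains the Cramér–Rao bound, up to a constant, for every linear functional of $\theta$.

**Lemma 2.** *Let $\mathcal L$ be a $p$-dimensional subspace of $\mathcal Q$ that meets $\Theta$. There is an $\mathcal L$-valued estimator $\hat\theta$, depending only on $K$, $\mathcal L$ and the data, with the following property. Suppose the true parameter $\theta$ lies in $\mathcal L\cap\Theta$ and $N\ge Cp\min\{\kappa,\log(2p)\}^2$. Then there is an event $\mathcal E$ of probability at least $0.99$ such that every linear functional $\ell$ on $\mathcal L$ satisfies*

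$$E\{\ell(\hat\theta-\theta)^2\,1_{\mathcal E}\}\le\frac CN\,\sup\{\ell(q)^2:q\in\mathcal L,\ \|q\|_\theta\le1\}. \tag{2.5}$$

*Proof.* Put $n=\lfloor N/2\rfloor$, $m=\lceil\log_2N\rceil$ and $L=\min\{\kappa,m\}$. Given any universal $\eta>0$, a sufficiently large constant in the hypothesis ensures that

$$m\le n/2,\qquad (p+m)L^2/n\le\eta. \tag{2.6}$$

Indeed, $mL^2\le m^3=o(N)$. Also, either $p\kappa^2\le N/C$, or else $N\ge Cp\log^2(2p)$, in which case $pm^2/N$ is small. We take $\eta$ as small as the steps below require.

Step 1 (A pilot estimate): Let $\Lambda$ be the average log-likelihood of the first $n$ observations. From a fixed countable dense subset of $\mathcal L\cap\Theta$, select the first point $\theta_0$ at which $\Lambda$ is within $1/n$ of its supremum over $\mathcal L\cap\Theta$. If the supremum is infinite, select the first point.

Let $\zeta$ be the supremum of $|n^{-1}\sum_{i\le n}q(X_i)-E_\theta q|$ over $q\in\mathcal L$ with $\|q\|_\theta\le1$. Then $E\zeta^2=p/n$. With $s=10(p/n)^{1/2}$, the event $\mathcal E=\{\zeta\le s\}$ therefore has probability at least 0.99. On $\mathcal E$, by (2.4),

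$$\Lambda(\theta+\delta)-\Lambda(\theta)\le s\|\delta\|_\theta-\|\delta\|_\theta^2/8$$

whenever $\theta+\delta\in\mathcal L\cap\Theta$ and $\|\delta\|_\theta\le c_0$. At $\|\delta\|_\theta=9s$ the right side is less than $-1/n$. Since $\Lambda$ is concave, its supremum is finite and $\|\theta_0-\theta\|_\theta\le9s$.

From now on we condition on the first $n$ observations and assume $\mathcal E$. Write $E_0$ and $\|\cdot\|$ for $E_{\theta_0}$ and $\|\cdot\|_{\theta_0}$. Represent each $q\in\mathcal L$ by the polynomial with $E_0q=0$, so that $\mathcal L$ becomes a subspace of $L^2(P_{\theta_0})$. Put $\delta_*=\theta-\theta_0$. By (2.3), $\|\delta_*\|\le18s$.

Step 2 (The estimator): Define $T(x)\in\mathcal L$ by $\langle T(x),q\rangle=q(x)$ for all $q\in\mathcal L$. Then $h\mapsto E_0(Th)$ is the orthogonal projection of $L^2(P_{\theta_0})$ onto $\mathcal L$. The map

$$\Psi(\delta)=E_0(Te^\delta)/E_0(e^\delta)$$

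is analytic near 0, with $\Psi(0)=0$ and derivative equal to the identity there. Let $G$ be the Taylor polynomial of degree $m$, at 0, of its local inverse.

For a polynomial $g$ of degree at most $m$ on $\mathcal L$, let $U_g(z_1,\dots,z_n)$ be the unique function that is symmetric, is affine in each argument, and satisfies $U_g(z,\dots,z)=g(z)$. If $g$ is homogeneous of degree $j$, then $U_g$ is the average of the associated symmetric $j$-linear form over all $j$-subsets of the arguments. Define

$$\hat\theta=\theta_0+U_G\big(T(X_{n+1}),\dots,T(X_{2n})\big). \tag{2.7}$$

The conditional mean of $\hat\theta$ is $\theta_0+G(z_*)$, where $z_*=E_\theta T=\Psi(\delta_*)$. By (2.3), $\|z_*\|\le4\|\delta_*\|\le72s$.

Step 3 (Moment bounds): Put $\theta_t=\theta_0+t\delta_*$ for $0\le t\le1$. We claim that

$$(E_{\theta_t}|q|^j)^{1/j}\le CLj\|q\|,\qquad q\in\mathcal L,\quad 1\le j\le4m. \tag{2.8}$$

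By (2.3), both $\|q\|_{\theta_t}$ and $|E_{\theta_t}q|$ are at most $C\|q\|$. So (2.8) follows from (B) when $L=m$.

Let $L=\kappa$. In coordinates in which $P_\theta$ is isotropic, the quadratic part of $\theta$ has matrix $-\Sigma^{-1}/2\preceq-I/(2\kappa)$. By (2.1), $\Theta$ thus contains the $\|\cdot\|_\theta$-ball of radius $c/\kappa$ about $\theta$. By (2.6), $s\kappa$ is small. Hence $\theta_t\pm q\in\Theta$ whenever $\|q\|=c_1/\kappa$, with $c_1$ a small universal constant. For such $q$, (2.4) gives $E_{\theta_t}\exp|q-E_{\theta_t}q|\le4$. It follows that $E_{\theta_t}|q-E_{\theta_t}q|^j\le4\,j!$, which gives (2.8).

Step 4 (Bounds on the Taylor coefficients): Let $e_m(y)=\sum_{j=0}^my^j/j!$. On the complexification of $\mathcal L$ define

$$\Psi_m(\delta)=E_0\{Te_m(\delta)\}/E_0\{e_m(\delta)\}.$$

The maps $\Psi_m$ and $\Psi$ have the same Taylor coefficients at 0 up to order $m$, and so do their local inverses.

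Both (B) and (2.8) extend to complex polynomials on separating real and imaginary parts. For $2\le j\le m$, the Cauchy–Schwarz inequality now gives

$$(E_0|\delta|^{2j})^{1/2}\le(E_0|\delta|^8)^{1/4}(E_0|\delta|^{4(j-2)})^{1/4}\le C\|\delta\|^2(CLj\|\delta\|)^{j-2}.$$

As $j!\ge(j/e)^j$, the function $r=e_m(\delta)-1-\delta$ has $L^2$ norm at most $C\|\delta\|^2$ when $\|\delta\|\le c/L$. Also $\Psi_m(\delta)=\{\delta+E_0(Tr)\}/(1+E_0r)$. Consequently, if $\rho=c_2/L$ with $c_2$ a small universal constant, then $\Psi_m$ is holomorphic on $\|\delta\|\le4\rho$ and satisfies $\|\Psi_m(\delta)-\delta\|\le C\|\delta\|^2$ there. By Cauchy's estimate, after decreasing $c_2$ if necessary, the map $\delta\mapsto\Psi_m(\delta)-\delta$ has Lipschitz constant at most $1/2$ on $\|\delta\|\le2\rho$.

The contraction mapping theorem yields a holomorphic inverse $\Phi$ of $\Psi_m$ on $\|z\|<\rho$. It has Lipschitz constant at most 2, and $\Phi(\Psi_m(\delta))=\delta$ for $\|\delta\|\le\rho/2$. Write $\Phi=\sum_{j\ge1}\Phi_j$, with $\Phi_j$ homogeneous of degree $j$. Then $G=\sum_{j\le m}\Phi_j$, and Cauchy's estimates give

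$$\|\Phi_j(z)\|\le2\rho(\|z\|/\rho)^j,\qquad \|\Phi_j'(z)\|_{\rm op}\le2(\|z\|/\rho)^{j-1}. \tag{2.9}$$

By (2.6), we may assume that $\|\delta_*\|$ and $\|z_*\|$ are at most $\rho/4$.

Step 5 (Bias): Let $h$ be either the constant 1 or a unit vector of $\mathcal L$. By Taylor's formula, (2.4) and (2.8),

$$|E_0[h\{e^{\delta_*}-e_m(\delta_*)\}]|\le\sup_{0\le t\le1}\frac{E_0(e^{t\delta_*})\,E_{\theta_t}|h\delta_*^{m+1}|}{(m+1)!}\le C(CL\|\delta_*\|)^{m+1}\le C2^{-m}.$$

The denominators of $\Psi(\delta_*)$ and $\Psi_m(\delta_*)$ lie between $1/2$ and 2. So $\|z_*-\Psi_m(\delta_*)\|\le C2^{-m}$, and therefore $\|\Phi(z_*)-\delta_*\|\le C2^{-m}$. By (2.9), also $\|\Phi(z_*)-G(z_*)\|\le C2^{-m}$. Thus

$$\|G(z_*)-\delta_*\|\le C/N. \tag{2.10}$$

Step 6 (Variance): Fix a real unit vector $h\in\mathcal L$ and put $g=\langle G,h\rangle$. Expand $g(z_*+w)=\sum_{j=0}^mg_j(w)$ into homogeneous parts. Let $\|g_j\|_{HS}$ be the Hilbert–Schmidt norm of the symmetric $j$-linear form of $g_j$.

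The vectors $W_i=T(X_{n+i})-z_*$ are independent with mean 0, and their covariance operator is $\preceq4I$ by (2.3). The uniqueness of $U_g$ shows that $\langle\hat\theta-\theta_0,h\rangle=\sum_jU_{g_j}(W_1,\dots,W_n)$. Terms belonging to different subsets of the $W_i$ are uncorrelated. Since $m\le n/2$,

$$\mathrm{var}\langle\hat\theta,h\rangle\le\sum_{j=1}^m\binom nj^{-1}4^j\|g_j\|_{HS}^2\le\sum_{j=1}^m(8/n)^j\,j!\,\|g_j\|_{HS}^2. \tag{2.11}$$

By (2.9), $\|\nabla g\|\le4$ on the complex ball of radius $\rho/2$. Cauchy's estimate at $z_*$ then gives $\|\nabla g_j(w)\|\le4(4\|w\|/\rho)^{j-1}$ for all complex $w$. Let $Z$ be a standard complex normal vector in $p$ dimensions. Then $E\|\nabla g_j(Z)\|^2=j\cdot j!\,\|g_j\|_{HS}^2$. Also $E\|Z\|^{2(j-1)}\le(p+m)^{j-1}$, because $\|Z\|^2$ has the gamma law with shape $p$. Hence

$$j!\,\|g_j\|_{HS}^2\le16\{16(p+m)/\rho^2\}^{j-1}.$$

By (2.6), the sum in (2.11) is thus at most $(128/n)\sum_{j\ge1}2^{1-j}\le C/N$. Together with (2.10), this bounds the conditional mean of $\langle\hat\theta-\theta,h\rangle^2$ by $C/N$. The norms $\|\cdot\|$ and $\|\cdot\|_\theta$ differ by a factor of at most 2, so (2.5) follows. □

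We can now prove (1.3). Let $Q=Q_\theta$, and apply Lemma 2 with $\mathcal L=\mathcal Q$, so that $p=v(v+3)/2\le2v^2$. Put $\hat Q=Q_{\hat\theta}$ if $\hat\theta\in\Theta$, and $\hat Q=N_v(0,I)$ otherwise.

For the analysis, choose affine coordinates in which $P$ is isotropic and $\Sigma=\mathrm{diag}(\kappa_1,\dots,\kappa_v)$. Then $|\mu|=\Delta$, and for $q=x^TBx+b^Tx$,

$$[q]_\theta^2=2\sum_{i,j}\kappa_i\kappa_jB_{ij}^2+\sum_i\kappa_i(b+2B\mu)_i^2. \tag{2.12}$$

By (2.1), the linear functionals occurring here satisfy

$$|B_{ij}|\le C\|q\|_\theta,\qquad |(b+2B\mu)_i|\le C(v^{1/2}+\Delta)\|q\|_\theta.$$

Apply (2.5) to each of them and sum. As $v\le\tau$, we obtain

$$E\{[\hat\theta-\theta]_\theta^2\,1_{\mathcal E}\}\le C\{\tau^2+\tau(v+\Delta^2)\}/N\le CD/N.$$

By Markov's inequality, $[\hat\theta-\theta]_\theta\le C(D/N)^{1/2}$ with probability at least 0.9.

If $[q]_\theta\le1/2$, then (2.12) gives $\|\Sigma^{1/2}B\Sigma^{1/2}\|_{\rm op}<1/2$, so that $\theta+q\in\Theta$. Hence, when $[\hat\theta-\theta]_\theta\le1/2$, (2.2) for untruncated laws yields $d(\hat Q,Q)\le C[\hat\theta-\theta]_\theta$. In the other case this inequality is trivial. The upper bound is proved.

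**Remark 1.** In the setting of [16], $K$ is a centered ball, $\mu=0$ and $\Sigma=\mathrm{diag}(\lambda_1,\dots,\lambda_v)$. Here $\kappa_i=\lambda_i/\bar\Sigma_{ii}$, and $\mathcal L$ may be taken as the span of $x_1^2,\dots,x_v^2$. Lemma 2 and (2.1) show that, once $N\ge Cv\log^2(2v)$, each $1/\lambda_i$ is estimated on $\mathcal E$ with relative mean squared error at most $C\kappa_i^2/N$. This holds whatever the radius of the ball.

## 3. Proof of lower bound

We use Assouad's hypercube argument; see [19, Section 2.7]. Let $Q=Q_\theta$. Choose coordinates in which $P$ is isotropic, $\mu=(\Delta,0,\dots,0)^T$, and $\Sigma_{ij}=0$ for $2\le i<j$. Put $\sigma_i=\Sigma_{ii}$ and $\omega=\Delta^2+\sigma_1$. Consider three families of monomials $q_r$ with weights $w_r$:

(i) $x_ix_j$ for $2\le i\le j\le v$, with weights $\sigma_i\sigma_j$;

(ii) $x_1x_j$ for $2\le j\le v$, with weights $\omega\sigma_j$;

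(iii) the single monomial $x_1^2$, with weight $\omega\sigma_1$.

Within each family, for all real $t_r$,

$$\sum_rw_rt_r^2\le\Big[\sum_rt_rq_r\Big]_\theta^2\le4\sum_rw_rt_r^2. \tag{3.1}$$

For (i), this holds because $x_2,\dots,x_v$ are independent and centered under $Q$. For (ii), if $y$ is a linear combination of $x_2,\dots,x_v$, then under $Q$ we have $\mathrm{var}(x_1y)=\omega\,\mathrm{var}(y)+\mathrm{cov}(x_1,y)^2$. For (iii), $\mathrm{var}(x_1^2)=4\Delta^2\sigma_1+2\sigma_1^2$.

The total weight of (i) lies between $(\tau-\sigma_1)^2/2$ and $(\tau-\sigma_1)^2$. The total weights of (ii) and (iii) add up to $\omega\tau$. Moreover,

$$D=\tau(\tau-\sigma_1)+\omega\tau\le(\tau-\sigma_1)^2+2\omega\tau.$$

Hence one of the families has total weight $W$ with $D/6\le W\le D$. Fix such a family.

Let $a=\eta N^{-1/2}$, where $\eta>0$ is a small universal constant. For each vector $\epsilon$ of signs, put $\theta_\epsilon=\theta+a\sum_r\epsilon_rq_r$. Since $N\ge D\ge v^2$, (3.1) and (2.1) give

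$$[\theta_\epsilon-\theta]_\theta\le2\eta(D/N)^{1/2}\le2\eta,\qquad \|\theta_\epsilon-\theta\|_\theta\le Cav\le C\eta.$$

As in Section 2, it follows that $\theta_\epsilon\in\Theta$. Let $\mathcal F$ consist of the laws $Q_\epsilon=Q_{\theta_\epsilon}$. By (2.2), $d(Q_\epsilon,Q)\le(D/N)^{1/2}$. Applying (2.3) to linear functions, with and without truncation, we get

$$\Sigma_\epsilon\preceq4\Sigma,\qquad \bar\Sigma_\epsilon\succeq I/4,\qquad |\bar\mu_\epsilon|\le1,\qquad |\mu_\epsilon-\mu|^2\le\tau.$$

So the values of $\kappa$ and $D$ for $Q_\epsilon$ are at most $C$ times those for $Q$.

If two sign vectors differ in one coordinate, then by (2.1), (2.3) and (2.4) the corresponding truncated laws have Kullback–Leibler divergence at most $Ca^2$. For small $\eta$, Pinsker's inequality shows that the laws of the two samples are within total variation distance 0.2.

Given an estimator $\hat Q$, let $\hat\epsilon$ index a member of $\mathcal F$ nearest to $\hat Q$. Draw $\epsilon$ uniformly at random. By the preceding paragraph, $\Pr(\hat\epsilon_r\ne\epsilon_r)\ge0.4$ for every $r$. The variable $H=\sum_rw_r1\{\hat\epsilon_r\ne\epsilon_r\}$ thus satisfies $H\le W$ and $EH\ge0.4W$. Hence $\Pr(H\ge W/10)\ge1/3$. On this event, (2.2), (2.3) and (3.1) give

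$$2d(\hat Q,Q_\epsilon)\ge d(Q_{\hat\epsilon},Q_\epsilon)\ge c\min\{1,aH^{1/2}\}\ge c(D/N)^{1/2}.$$

Some fixed $\epsilon$ gives this event probability at least $1/3$, and (1.4) is proved.

## 4. A reverse variance theorem

**Theorem 2.** *Let $X$ be a log-concave random vector with covariance matrix $\Gamma$, and let $q(x)=x^TBx+b^Tx$ with $B$ symmetric. Then*

$$\mathrm{var}\{q(X)\}\ge c\,\|\Gamma^{1/2}B\Gamma^{1/2}\|_{\rm op}^2.$$

*Proof.* The argument lowers the dimension until all but three eigenvalues of $B$ are negative, and then treats that case by (C).

Step 1 (Preliminaries): For a log-concave law $\nu$ with covariance matrix $\Gamma_\nu$, let $\sigma(\nu,q)$ be the standard deviation of $q$, and put

$$\beta(\nu,q)=\max\{u^TBu:uu^T\preceq\Gamma_\nu\}.$$

This is the largest eigenvalue of $\Gamma_\nu^{1/2}B\Gamma_\nu^{1/2}$ if that eigenvalue is positive, and zero otherwise. Since $q$ may be replaced by $-q$, it is enough to prove that

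$$\beta(\nu,q)\le C_1\,\sigma(\nu,q) \tag{4.1}$$

for a universal $C_1$. By conditioning on large balls and passing to the limit, we may assume that $\nu$ has compact support.

The dimension of $\nu$ will mean that of the affine hull of its support. Both sides of (4.1) are unchanged by restriction to this hull and by affine changes of coordinates. If $\beta(\nu,q)>0$, we may therefore use *standard coordinates*, in which $\nu$ is isotropic and $B=\mathrm{diag}(B_1,B_2,\dots)$ with $B_1=\beta(\nu,q)$. In this section $X_1,X_2,\dots$ denote the coordinates of $X$. Note also that $u=\mathrm{cov}_\nu(X,h)$ satisfies $uu^T\preceq\Gamma_\nu$ whenever $\mathrm{var}_\nu(h)=1$, by the Cauchy–Schwarz inequality.

Step 2 (Dimension at most six): In these dimensions an isotropic log-concave density is bounded below by a universal positive constant on the ball of radius $1/9$ about the origin [15, Theorem 5.14]. All norms on a finite-dimensional space of polynomials are equivalent. Hence there is a universal $C_0$ such that

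$$\beta(\nu,q)\le C_0\,\sigma(\nu,q)\quad\text{if $\nu$ has dimension at most 6.} \tag{4.2}$$

Step 3 (Lowering the dimension): Suppose that $\beta(\nu,q)>0$ and that, in standard coordinates, exactly $k$ of the $B_j$ are negative. We claim that there is a compactly supported log-concave law $\nu'$ of dimension at most $k+3$ with

$$\beta(\nu',q)\ge\beta(\nu,q),\qquad \sigma(\nu',q)\le\sigma(\nu,q). \tag{4.3}$$

To see this, apply Lemma 3 below to the $k+3$ functions

$$x_1,\qquad x_1^2-1,\qquad (q-E_\nu q)^2-\sigma(\nu,q)^2,\qquad x_1x_j\ \ (B_j<0).$$

The third function gives the second inequality in (4.3). Under $\nu'$ the variable $X_1$ has unit variance, and $u=\mathrm{cov}_{\nu'}(X,X_1)$ satisfies $u_1=1$ and $u_j=0$ whenever $B_j<0$. So $\beta(\nu',q)\ge u^TBu\ge B_1$, as claimed.

Step 4 (Induction): We prove (4.1), with $C_1=2C_0(1+2C_P)$, by induction on the dimension $v$ of $\nu$. By (4.2), we may suppose $v\ge7$. Write $\beta=\beta(\nu,q)$ and $\sigma=\sigma(\nu,q)$, assume $\beta>0$, and use standard coordinates.

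If $k+3<v$, then (4.3) and the induction hypothesis give (4.1). Otherwise at most three of the $B_j$ are nonnegative. Step 3, applied to $-q$, then produces a law of dimension at most six. So (4.2) gives $\beta(\nu,-q)\le C_0\sigma$, that is, $B_j\ge-C_0\sigma$ for all $j$. Therefore

$$u^TBu\ge\beta u_1^2-C_0\sigma|u|^2\quad\text{for all }u. \tag{4.4}$$

Step 5 (The remaining case): Let $X\sim\nu$ and $Y=X+Z$, where $Z\sim N_v(0,I)$ is independent of $X$. Let $\nu_y$ be the conditional law of $X$ given $Y=y$. Denote its covariance matrix by $\Gamma_y$, and put $s_y=(\Gamma_y)_{11}>0$. The density of $\nu_y$ is a log-concave function multiplied by $\exp(-|x-y|^2/2)$. By (A), $\nu_y$ and all its conditionings on convex sets have covariance matrix $\preceq I$.

The gradient of $h(y)=E(X_1\mid Y=y)$ is the first column of $\Gamma_y$, so $|\nabla h(y)|^2\le s_y$. The vector $Y$ is log-concave with covariance matrix $2I$. By (C),

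$$1=\mathrm{var}\{h(Y)\}+Es_Y\le(1+2C_P)\,Es_Y. \tag{4.5}$$

For fixed $y$, apply Lemma 3 to $\nu_y$, preserving the means of $x_1$, $x_1^2$ and $(q-E_{\nu_y}q)^2$. The resulting law $\nu'$ has dimension at most three, and it satisfies $\mathrm{var}_{\nu'}(X_1)=s_y$ and $\sigma(\nu',q)\le\sigma(\nu_y,q)$. As a limit of conditionings of $\nu_y$ on convex sets, it also has $\Gamma_{\nu'}\preceq I$. Thus $u=s_y^{-1/2}\mathrm{cov}_{\nu'}(X,X_1)$ has $u_1^2=s_y$ and $|u|\le1$. By (4.4) and (4.2),

$$\beta s_y-C_0\sigma\le u^TBu\le\beta(\nu',q)\le C_0\,\sigma(\nu_y,q).$$

Now average the outer inequality over $Y$. Since $E\,\sigma(\nu_Y,q)^2\le\sigma^2$, we get $\beta\,Es_Y\le2C_0\sigma$. By (4.5), $\beta\le C_1\sigma$, and the induction is complete. □

**Remark 2.** The operator norm in Theorem 2 cannot be replaced by the Frobenius norm. For the isotropic uniform law on a ball, $\mathrm{var}(|X|^2)=4v/(v+4)$, whereas $\|I\|_F^2=v$. Convexity is also essential. If $N_1(0,1)$ is truncated to $\{x:||x|-1|\le h\}$, then $D\to1$ as $h\to0$, while the information about the variance tends to zero. On the other hand, our proofs use only the log-concavity of $1_K$. Theorem 1 therefore remains true when $1_K$ in (1.1) is replaced by any known log-concave selection probability with positive integral.

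**Remark 3.** Theorem 2 and (2.2) also give a stability bound that involves no sampling. If $P$ and $P'$ are truncations of $N_v(\mu,\Sigma)$ and $N_v(\mu',\Sigma')$ to the same convex set, and $d(P,P')\le c$, then

$$\|\bar\Sigma^{1/2}(\Sigma'^{-1}-\Sigma^{-1})\bar\Sigma^{1/2}\|_{\rm op}\le C\,d(P,P').$$

The last lemma is a form of the localization principle of Lovász and Simonovits [14] and Fradelizi and Guédon [9]. We include a proof of the version used above.

**Lemma 3.** *Let $\nu$ be a compactly supported log-concave law, and let $f_1,\dots,f_k$ be continuous functions with $\int f_i\,d\nu=0$. Then there is a log-concave law $\nu'$ of dimension at most $k$, which is a weak limit of conditionings of $\nu$ on convex sets, such that $\int f_i\,d\nu'=0$ for all $i$.*

*Proof.* Let $\mathcal M$ be the set of weak limits of such conditionings under which every $f_i$ has mean zero. This set contains $\nu$ and is weakly compact. By (A), its members are log-concave. Choose $\nu'\in\mathcal M$ whose covariance matrix has the smallest trace. Let $z$ be its mean and $r$ its dimension.

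Suppose $r>k$. For unit vectors $u$ parallel to the affine hull of the support of $\nu'$, put $H_u=\{x:u^T(x-z)\ge0\}$. Then $0<\nu'(H_u)<1$, and the boundary of $H_u$ is $\nu'$-null. So the map $u\mapsto(\int_{H_u}f_i\,d\nu')_{i\le k}$ from $S^{r-1}$ to $\mathbb R^k$ is continuous and odd. By the Borsuk–Ulam theorem it vanishes at some $u$.

If $\nu'$ is the limit of $\nu(\cdot\mid A_j)$ with $A_j$ convex, then $\nu'(\cdot\mid H_{\pm u})$ is the limit of $\nu(\cdot\mid A_j\cap H_{\pm u})$. Both conditional laws thus belong to $\mathcal M$. Their means are different, and $\nu'$ is a mixture of them. Hence one of them has a covariance matrix of smaller trace than that of $\nu'$. This contradiction shows that $r\le k$. □
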